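\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,urlcolor=cyan,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mP}{\mathcal P}
\newcommand{\GG}{\mathscr G}
\newcommand{\KK}{\mathscr K}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A short proof of stability for $GL_n(q)$]{A short proof of the stability of the centers of group algebras of $GL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

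\begin{abstract}
Wan and Wang proved that the top degree structure constants of the center of $\Z[GL_n(q)]$, filtered by reflection length, do not depend on $n$. We derive this theorem in a few lines from the subadditivity of matrix rank. The factorizations counted by such a constant form the same set for every $n$, so no centralizers or orbits need to be considered. The argument also leads to a formula for the constants in which $n$ does not appear, and two conjectures of Wan and Wang are deduced from it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Farahat and Higman \cite{FH59} discovered that the leading terms in a product of two class sums of the symmetric group $S_n$ have coefficients that do not vary with $n$. Here the degree of a permutation is the least number of transpositions needed to write it. Wang \cite{W04} extended this to wreath products, and Wan and Wang \cite{WW19} found the counterpart for the finite general linear groups. The purpose of this paper is to give a short and elementary proof of the theorem of Wan and Wang.

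\subsection{}

Let $\Phi$ consist of the monic irreducible polynomials $f\ne t$ in $\Fq[t]$, and let $\mP(\Phi)$ be the set of finitely supported partition-valued functions on $\Phi$. Following \cite{WW19}, we label the conjugacy classes of $GL_n(q)$ by their \emph{modified types} $\bla\in\mP(\Phi)$, which are recalled in Section~\ref{sec:GL}. The size $\|\bla\|$ is the reflection length of the elements of the class. The label $\bla$ occurs in $GL_n(q)$ once $n$ reaches a certain integer $k_\bla$. We write $K_\bla(n)$ for the class sum, with $K_\bla(n)=0$ for $n<k_\bla$. In the center $\ZZ_n(q)$ of $\Z[GL_n(q)]$, the expansion
\begin{equation}\label{eq:a(n)}
K_\bla(n)K_\bmu(n)=\sum_{\bnu:\;k_\bnu\le n}a^\bnu_{\bla\bmu}(n)K_\bnu(n)
\end{equation}
defines $a^\bnu_{\bla\bmu}(n)$ for every $n\ge k_\bnu$. It involves only terms with $\|\bnu\|\le\|\bla\|+\|\bmu\|$. The main result of \cite{WW19} is the following.

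\begin{thm}[Theorem~\ref{thm:indep}]\label{thm:intro}
Whenever $\|\bnu\|=\|\bla\|+\|\bmu\|$, the nonnegative integer $a^\bnu_{\bla\bmu}(n)$ takes one and the same value $a^\bnu_{\bla\bmu}$ for all $n\ge k_\bnu$.
\end{thm}

The original proof puts a triple $(g,h,gh)$ into a normal form and splits the set of such triples into orbits under simultaneous conjugation. Each orbit contributes a ratio of two centralizer orders, and an explicit description of the centralizers shows that the dependence on $n$ cancels. \"Ozden \cite{O21} carried out the same plan for the symplectic groups. Wan and Zhou \cite{WZ25} treated the affine groups, using Theorem~\ref{thm:intro} as an input.

A second route passes through the stronger statement that every $a^\bnu_{\bla\bmu}(n)$ is a polynomial in $q^n$. This was first formulated as a theorem by M\'eliot \cite{M14}; see \cite[Remark~3.6]{WW19} concerning that proof. Kannan and Ryba \cite{KR21} proved it, with a degree bound that generalizes Theorem~\ref{thm:intro}. They construct an algebra of bounding triples and use the formula for the orders of centralizers.

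\subsection{}

Our proof keeps the product $w=gh$ fixed and never conjugates. The identity
\[
w-1=(g-1)+g(h-1)
\]
shows that, when the lengths add, the rows and columns of $g-1$ are linear combinations of those of $w-1$. So if $w$ lies in the subgroup $GL_k(q)$ of $GL_n(q)$, then so do $g$ and $h$ (Lemma~\ref{lem:key}). Increasing $n$ therefore creates no new factorizations of $w$, and this is Theorem~\ref{thm:intro}. The only outside result needed is the rational canonical form, which is already needed to state the theorem.

The ingredients have a history. The behavior of row and column spaces in a rank-additive sum is classical \cite{MS74}. Related statements on length-additive products appear in \cite{BW02} for orthogonal groups and in \cite[Proposition~2.9]{HLR17} for fixed spaces in $GL_n$. Lemma~\ref{lem:key} is the linear analogue of a lemma of \cite{FH59} on supports of permutations. It can also be extracted from the longer proof of the normal form \cite[Proposition~3.3]{WW19}. Counting factorizations of a fixed element is standard, and is used in \cite[\S2.1]{O21} to note that the structure constants are nondecreasing in $n$. What we add is the direct proof of the lemma, and the observation that in this form it makes the orbit decomposition and all the work on centralizers unnecessary.

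\subsection{}

As in \cite{WW19}, the constants $a^\bnu_{\bla\bmu}$ define a stable center which maps onto the associated graded algebra of every $\ZZ_n(q)$; see Theorem~\ref{thm:stable}. Our argument also expresses $a^\bnu_{\bla\bmu}$ as a number of direct sum decompositions of a space of dimension $\|\bnu\|$ (Proposition~\ref{prop:formula}). From this we obtain Conjectures~5.1 and~5.2 of \cite{WW19}.

\subsection{}

Section~\ref{sec:GL} recalls the modified types. The stability theorem is proved in Section~\ref{sec:stable}. Section~\ref{sec:computation} contains the computations, and Section~\ref{sec:disc} comments on other groups. The proof of Theorem~\ref{thm:intro} uses nothing from these last two sections.

\section{Conjugacy classes in $GL_n(q)$}\label{sec:GL}

In this section we fix notation and check the basic properties of the modified types of \cite{WW19}.

\subsection{Types}

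Put $G_n=GL_n(q)$, and write $1$ for an identity matrix of any size. A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ nonzero parts. For $\bla\in\mP(\Phi)$, set
\[
\|\bla\|=\sum_{f\in\Phi}\deg(f)\,|\bla(f)|,\qquad \bla^e=\bla(t-1),\qquad k_\bla=\|\bla\|+\ell(\bla^e).
\]
Letting $t$ act as $g\in G_n$ turns $\Fq^n$ into an $\Fq[t]$-module, and
\begin{equation}\label{eq:type}
\Fq^n\cong\bigoplus_{f,i}\Fq[t]/\big(f^{\bla_i(f)}\big)
\end{equation}
for a unique $\bla\in\mP(\Phi)$, the \emph{type} of $g$. By the rational canonical form, the type is a bijection from the conjugacy classes of $G_n$ to the $\bla$ with $\|\bla\|=n$; see \cite[IV, \S2]{Ma95}.

\subsection{The modified type}

For $k\le n$ we embed $G_k$ in $G_n$ by $g\mapsto\operatorname{diag}(g,1)$. Thus $g\in G_n$ lies in $G_k$ exactly when every row and every column of $g-1$ vanishes beyond its $k$th entry.

If $g$ has type $\bla$, its \emph{modified type} is obtained by lowering each nonzero part of $\bla^e$ by one and keeping $\bla(f)$ for $f\neq t-1$. Let $\KK_\bmu(n)$ be the set of elements of $G_n$ of modified type $\bmu$, and let $K_\bmu(n)$ be their sum in $\Z[G_n]$. We put
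\[
\ell(g)=\rank(g-1).
\]
This is the least number of reflections (elements $s$ with $\rank(s-1)=1$) whose product is $g$, by \cite[Proposition~2.16]{HLR17}. That fact explains the name \emph{reflection length}, but no proof below uses it.

\begin{lem}\label{lem:type}
Let $\bmu\in\mP(\Phi)$.
\begin{enumerate}
\item If $g\in\KK_\bmu(n)$, then the restriction of $g$ to $\im(g-1)$ has type $\bmu$. In particular, $\ell(g)=\|\bmu\|$.
\item We have $\KK_\bmu(n)\cap G_k=\KK_\bmu(k)$ for $k\le n$.
\item The set $\KK_\bmu(n)$ is a conjugacy class of $G_n$ if $n\ge k_\bmu$, and is empty otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{eq:type}, multiplication by $t-1$ is bijective on the summands with $f\ne t-1$. On $\Fq[t]/((t-1)^m)$ its image is isomorphic to $\Fq[t]/((t-1)^{m-1})$. This gives (1). The embedding $G_k\subset G_n$ only appends parts equal to $1$ to the partition at $t-1$, which gives (2). Finally, the types with modified type $\bmu$ arise by raising each nonzero part of $\bmu^e$ by one and then appending any number $j\ge0$ of parts equal to $1$. The resulting size is $k_\bmu+j$, which gives (3).
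\end{proof}

Hence the $K_\bmu(n)$ with $k_\bmu\le n$ form a $\Z$-basis of $\ZZ_n(q)$.

\section{Stability of the centers $\ZZ_n(q)$}\label{sec:stable}

In this section we prove Theorem~\ref{thm:intro} and then construct the stable center.

\subsection{Length-additive factorizations}

\begin{lem}\label{lem:key}
Let $g,h\in G_n$ and $w=gh$.
\begin{enumerate}
\item We have $\ell(w)\le\ell(g)+\ell(h)$.
\item If $\ell(w)=\ell(g)+\ell(h)$ and $w\in G_k$ for some $k\le n$, then $g,h\in G_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrices $g-1$ and $w-g=g(h-1)$ have ranks $\ell(g)$ and $\ell(h)$, and their sum is $w-1$. So the column spaces satisfy
\begin{equation}\label{eq:im}
\im(w-1)\subseteq\im(g-1)+\im(w-g),
\end{equation}
and the right side has dimension at most $\ell(g)+\ell(h)$. This proves (1).

Under the hypothesis of (2), comparing dimensions shows that \eqref{eq:im} is an equality. Hence each column of $g-1$ is a linear combination of columns of $w-1$. By the same argument for row spaces, each row of $g-1$ is a linear combination of rows of $w-1$. All rows and columns of $w-1$ vanish beyond the $k$th entry, so those of $g-1$ do too. Thus $g\in G_k$, and $h=g^{-1}w\in G_k$.
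\end{proof}

\subsection{The stability theorem}

\begin{thm}\label{thm:indep}
Let $\bla,\bmu,\bnu\in\mP(\Phi)$ satisfy $\|\bnu\|=\|\bla\|+\|\bmu\|$, and put $k=k_\bnu$. Then $a^\bnu_{\bla\bmu}(n)$ is a nonnegative integer, and $a^\bnu_{\bla\bmu}(n)=a^\bnu_{\bla\bmu}(k)$ for all $n\ge k$.
\end{thm}

\begin{proof}
Fix $w\in\KK_\bnu(k)\subseteq\KK_\bnu(n)$. Taking the coefficient of $w$ in \eqref{eq:a(n)}, we see that $a^\bnu_{\bla\bmu}(n)$ is the cardinality of
\[
F_n=\big\{(g,h)\in\KK_\bla(n)\times\KK_\bmu(n)\;\big|\;gh=w\big\}.
\]
Every pair in $F_n$ has $\ell(g)+\ell(h)=\|\bla\|+\|\bmu\|=\ell(w)$, so it lies in $G_k\times G_k$ by Lemma~\ref{lem:key}(2). By Lemma~\ref{lem:type}(2), this means that $F_n=F_k$.
\end{proof}

\subsection{The stable center}

By Lemma~\ref{lem:key}(1), the spans of the $K_\bla(n)$ with $\|\bla\|\le m$, for $m\ge0$, make $\ZZ_n(q)$ a filtered algebra. Let $\GG_n(q)$ be the associated graded algebra. Let $\GG(q)$ be the free $\Z$-module on symbols $K_\bla$ of degree $\|\bla\|$, for $\bla\in\mP(\Phi)$, with the product
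\[
K_\bla K_\bmu=\sum_{\|\bnu\|=\|\bla\|+\|\bmu\|}a^\bnu_{\bla\bmu}K_\bnu .
\]
The sum is finite, as there are finitely many $\bnu$ of each size. We recover \cite[Theorem~3.5]{WW19}.

\begin{thm}\label{thm:stable}
With this product, $\GG(q)$ is a commutative and associative graded algebra with unit $K_\emptyset$. For every $n$, the assignment $K_\bla\mapsto K_\bla(n)$ is a surjective algebra homomorphism $\GG(q)\to\GG_n(q)$.
\end{thm}

\begin{proof}
The map is onto, and it preserves products by \eqref{eq:a(n)} and Theorem~\ref{thm:indep}. Since $k_\bnu\le2\|\bnu\|$, it is injective in degrees at most $n/2$. So each instance of the algebra axioms in $\GG(q)$ follows from the same instance in $\GG_n(q)$ for large $n$.
\end{proof}

\section{Computations in the stable center}\label{sec:computation}

In this section we list the factorizations counted in Theorem~\ref{thm:indep}, and evaluate two families of structure constants.

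\subsection{A formula without $n$}

Let $J$ be an invertible operator of type $\bnu$ on an $\Fq$-space $M$, so that $\dim M=\|\bnu\|$. An ordered decomposition $M=U\oplus U'$ puts $J$ in block form
\[
J=\begin{bmatrix}A&B\\C&D\end{bmatrix}.
\]
For elements without nonzero fixed vectors, length-additive factorizations were related to decompositions in \cite[\S5]{HLR17}. The next statement covers all elements and keeps track of the classes of the factors.

\begin{prop}\label{prop:formula}
If $\|\bnu\|=\|\bla\|+\|\bmu\|$, then $a^\bnu_{\bla\bmu}$ is the number of ordered decompositions $M=U\oplus U'$ for which $A$ is invertible of type $\bla$ and $D-CA^{-1}B$ has type $\bmu$.
\end{prop}

\begin{proof}
Take $n\ge k_\bnu$ and $w\in\KK_\bnu(n)$. By Lemma~\ref{lem:type}(1), we may assume that $M=\im(w-1)$ and $J=w|_M$.

Suppose $w=gh$ with $\ell(w)=\ell(g)+\ell(h)$. By \eqref{eq:im} and a dimension count, $M=U\oplus U'$ with $U=\im(g-1)$ and $U'=\im(w-g)$. If $P$ is the projection of $M$ onto $U$ along $U'$, then
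\begin{equation}\label{eq:g}
g=1+P(w-1).
\end{equation}
Conversely, for any decomposition $M=U\oplus U'$, formula \eqref{eq:g} defines a matrix $g$ with $\im(g-1)=U$ and $\im(w-g)=U'$. It acts as $A$ on $U$ and trivially on $\Fq^n/U$, so it is invertible exactly when $A$ is. In that case $h=g^{-1}w$ has length $\dim U'$. The length-additive factorizations of $w$ thus correspond bijectively to the decompositions with $A$ invertible.

It remains to find the modified types. The element $h$ is conjugate to $h'=wg^{-1}$, and $\im(h'-1)=\im(w-g)=U'$. Both $g$ and $h'$ preserve $M$, and
\[
g|_M=\begin{bmatrix}A&B\\0&1\end{bmatrix},\qquad
h'|_M=J\,(g|_M)^{-1}=\begin{bmatrix}1&0\\CA^{-1}&D-CA^{-1}B\end{bmatrix}.
\]
By Lemma~\ref{lem:type}(1), the modified types of $g$ and $h$ are the types of $A$ and $D-CA^{-1}B$.
\end{proof}

\begin{rem}
The eigenvalue $1$ plays no special role in Proposition~\ref{prop:formula}. This explains why the unipotent and non-unipotent cases, computed separately in \cite[\S4.1]{WW19}, obey the same formulas.
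\end{rem}

\subsection{Multiplication by a class sum of reflections}

Write $(1^c)_f$ for the element of $\mP(\Phi)$ with value $(1^c)$ at $f$ and $\emptyset$ elsewhere. The union $\bla\cup\bmu$ merges the parts at each $f$, and $[m]=(q^m-1)/(q-1)$. For the rest of this section, $\bla=(1)_{t-\xi}$ with $\xi\in\Fq\setminus\{0\}$.

Suppose that $\|\bnu\|=\|\bmu\|+1$, and that $\det J$ is $\xi$ times the determinant of an operator of type $\bmu$. We apply Proposition~\ref{prop:formula} to $a^\bnu_{\bmu\bla}=a^\bnu_{\bla\bmu}$. The relevant decompositions are $M=\ker\phi\oplus\Fq v$ with $v\in M$, $\phi\in M^*$ and $\phi(v)=1$, and each comes from $q-1$ pairs $(v,\phi)$. If $A$ has type $\bmu$, then $D-CA^{-1}B=\det J/\det A=\xi$ automatically. Therefore
\begin{equation}\label{eq:pairs}
(q-1)\,a^\bnu_{\bla\bmu}=\big|\big\{(v,\phi)\;\big|\;\phi(v)=1,\ A\text{ has type }\bmu\big\}\big|.
\end{equation}

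The following is \cite[Conjecture~5.1]{WW19}, where the polynomials are understood to be distinct.

\begin{prop}\label{prop:union}
Let $f_1=t-\xi,f_2,\ldots,f_d\in\Phi$ be distinct, let $c_1,\ldots,c_d\ge0$, and put $\bmu=(1^{c_1})_{f_1}\cup\cdots\cup(1^{c_d})_{f_d}$. Then
\[
a^{\bla\cup\bmu}_{\bla\bmu}=q^{c_1}[c_1+1]\prod_{i=2}^d\big(2q^{c_i\deg f_i}-1\big).
\]
\end{prop}

\begin{proof}
Here $M=\bigoplus_iM_i$ with $M_i=\ker f_i(J)$. Let $v_i$ and $\phi_i$ be the components of $v$ and $\phi$, where $\phi(v)=1$.

\medskip
\noindent{\bf Claim.} The operator $A$ has type $\bmu$ if and only if, for each $i\ge2$, we have $v_i=0$ or $\phi_i=0$.
\medskip

Extend scalars to $\overline{\mathbb F}_q$, so that $J$ becomes diagonalizable. For an eigenvalue $\alpha$ of $J$, let $m_\alpha$ be its multiplicity, and let $v^\alpha,\phi^\alpha$ be the components of $v,\phi$ on its eigenspace. The $\alpha$-eigenspace of $A$ is
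\[
E_\alpha=N_\alpha\cap\ker\phi,\qquad\text{where } N_\alpha=\{x\mid(J-\alpha)x\in\overline{\mathbb F}_q v\}.
\]
If $v^\alpha\ne0$, then $N_\alpha=\ker(J-\alpha)$. If $v^\alpha=0$, then $\dim N_\alpha=m_\alpha+1$. Hence $\dim E_\alpha=m_\alpha-1$ when $v^\alpha$ and $\phi^\alpha$ are both nonzero, and $\dim E_\alpha\ge m_\alpha$ otherwise.

Now $A$ has type $\bmu$ if and only if $\dim E_\xi\ge m_\xi-1$ and $\dim E_\alpha\ge m_\alpha$ for all $\alpha\ne\xi$, because these lower bounds add up to $\dim\ker\phi$. The first inequality always holds. The others say that $v^\alpha=0$ or $\phi^\alpha=0$ for each $\alpha\neq\xi$. The roots of $f_i$ are Galois conjugate, so for such a root $\alpha$ we have $v^\alpha=0$ exactly when $v_i=0$, and likewise for $\phi$. The Claim follows.

For pairs as in the Claim, $\phi(v)=\phi_1(v_1)$. There are $(q^{c_1+1}-1)q^{c_1}$ choices of $(v_1,\phi_1)$, and $2|M_i|-1$ choices of $(v_i,\phi_i)$ for each $i\ge2$. Now apply \eqref{eq:pairs}.
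\end{proof}

The next result is \cite[Conjecture~5.2]{WW19}.

\begin{prop}\label{prop:elliptic}
Let $f,\tilde f\in\Phi$ have degrees $d\ge2$ and $d-1$, with $f(0)=-\xi\tilde f(0)$. Put $\bmu=(1)_{\tilde f}$ and $\bnu=(1)_f$. Then $a^\bnu_{\bla\bmu}=[d]$. In particular, $gh$ has modified type $\bnu$ for some $g\in\KK_\bla(d)$ and $h\in\KK_\bmu(d)$.
\end{prop}

\begin{proof}
The condition on constant terms is the determinant condition required for \eqref{eq:pairs}. Fix $v\ne0$. For $\phi\in M^*$, consider
\[
p_\phi(t)=\phi\big(\adj(t-J)v\big)=f(t)\sum_{i\ge0}\phi(J^iv)\,t^{-i-1}.
\]
This is a polynomial of degree less than $d$, whose coefficient of $t^{d-1}$ is $\phi(v)$. When $\phi(v)=1$, it is the diagonal cofactor $\det(t-A)$ of $t-J$.

As $f$ is irreducible, the vectors $J^iv$ span $M$. So the linear map $\phi\mapsto p_\phi$ is injective, and hence is a bijection onto the polynomials of degree less than $d$. Exactly one $\phi$ therefore has $p_\phi=\tilde f$, and it satisfies $\phi(v)=1$. Since $\tilde f$ is irreducible, $A$ has type $\bmu$ exactly when $\det(t-A)=\tilde f$. Thus the right side of \eqref{eq:pairs} equals $q^d-1$. The last assertion follows because $k_\bnu=d$.
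\end{proof}

\section{Discussions}\label{sec:disc}

\subsection{Other families of groups}

Let $H$ be a subgroup of $\bigcup_nG_n$, and put $H_n=H\cap G_n$. Assume that each conjugacy class of $H$ meets each $H_n$ in at most one conjugacy class of $H_n$; such a family is called \emph{saturated} in \cite{O21}. Filter the center of $\Z[H_n]$ by $\ell$. By Lemma~\ref{lem:key}, both factors in a length-additive factorization of $w\in H_k$ inside $H_n$ lie in $H\cap G_k=H_k$. So the proof of Theorem~\ref{thm:indep} shows, without change, that the top degree structure constants are independent of $n$.

Saturation is established in \cite{O21} for the symplectic groups. It is established in \cite{WZ25} for the affine groups, where the length function used is also shown to agree with $\ell$. Given these facts, the stability theorems of both papers follow from the same argument.

\subsection{Lower order terms}

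The hypothesis $\|\bnu\|=\|\bla\|+\|\bmu\|$ is what confines the factors to $G_k$. For smaller $\|\bnu\|$ the sets $F_n$ can grow with $n$, as the factorizations $1=g\cdot g^{-1}$ show. Our argument does not address the polynomiality of these lower order constants, for which we refer to \cite{KR21}.

\end{document}
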